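\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Int}{\mathtt{Int}}
\newcommand{\List}[2]{\mathsf{L}_{#1}(#2)}
\newcommand{\nul}{\mathtt{NULL}}
\newcommand{\hd}{\mathtt{hd}}
\newcommand{\tl}{\mathtt{tl}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}[2]{\mathsf{cons}(#1,#2)}
\newcommand{\binop}{\mathbin{\mathsf{binop}}}
\newcommand{\lete}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\ifte}{\mathsf{if}\ x\ \mathsf{then}\ e_1\ \mathsf{else}\ e_2}
\newcommand{\matche}{\mathsf{match}\ l\ \mathsf{with}\
  \nil\Rightarrow e_1\mid\cons{z}{l'}\Rightarrow e_2}
\newcommand{\letfun}{\mathsf{letfun}\ f(z_1,\ldots,z_r)=e_1\ \mathsf{in}\ e_2}
\newcommand{\letext}{\mathsf{letextern}\ f(z_1,\ldots,z_r)\ \mathsf{in}\ e}
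\newcommand{\True}{\mathsf{True}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Valid}{\mathit{Valid}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ev}[4]{#1\vdash #2\leadsto #3;\,#4}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\;\text{\footnotesize\textsc{#1}}}

\title{A Short Soundness Proof for Polynomial Size Analysis\\
of First-Order Shapely Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the soundness theorem for the type system of
Shkaravska, van Eekelen and van Kesteren, in which list types record exact
lengths by rational polynomials. All values of a run are read in one heap,
the heap in which the run ends. Types then denote fixed sets, and the induction
has no heap invariant to maintain. Footprints and benign sharing disappear.
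A single lemma on heaps remains, and it is used only at the two ends of the run.

We also treat a case that the original proof passes over: a call may assign a
negative or fractional value to a size hidden under an empty list. This is
harmless because a polynomial is determined by its values at natural points.
\end{abstract}

\section{Introduction}

We revisit the type system of \cite{SEK09} for \emph{shapely} first-order
functions, those whose output size is a polynomial in their input sizes. Its
soundness theorem says that the sizes predicted by a type are the sizes found
in the heap after evaluation. The checking and inference procedures of
\cite{SEK09} owe their meaning to this theorem, and we prove it here from the
definitions.

\subsection{Variety of soundness arguments}

In \cite{Mil78} types denote sets of values, and soundness is membership in
such a set. This picture is disturbed by a heap, since the meaning of a pointer
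depends on the moment at which it is followed. The usual remedy is to index the
invariant by the current heap or heap typing, to show that it survives
extension, and to carry it over to the new heap after each sub-evaluation; see
\cite[Chapter 13]{Pie02} and, for resource analysis of first-order programs,
\cite{Hof11}.

In \cite{HJ03} programs may also free cells. There the authors rely on
\emph{benign sharing}: the bound expression of a $\mathsf{let}$ must leave
alone the cells that the body can reach.

In \cite{DBZD20} soundness for big-step semantics is reduced to conditions on
single rules. Our case analysis is of the kind called local preservation there.

In \cite{Ama09} termination of a language with regions is proved relative to a
saturated store, to which further writes add nothing. This is the closest
precedent we know for arguing in one fixed store.

\subsection{Exploring the final heap}

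Let $\mathsf{append}$ have the type
$\List{n}{\alpha}\times\List{m}{\alpha}\to\List{n+m}{\alpha}$, and consider
\[
\lete{l'}{\mathsf{append}(l,l)}{\mathsf{append}(l,l')}.
\]
If $l$ has length $n$, the result should have length $3n$. The first call
changes the heap, so a proof that follows the run has to show again, before the
second call, that $l$ is a list of length $n$.

However, the theorem speaks about a run that has ended, and the language never
overwrites or frees a cell. So the final heap already contains every cell that
the run builds or inspects. If $l$ is read in that heap from the start, then
``$l$ has length $n$'' is one statement throughout, and there is nothing to show
again. Constructing a list and matching on it become the two directions of one
equivalence.

\subsection{Related work on size analysis}

The closest work is the proof in \cite[subsection 3.4]{SEK09}. It follows the
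run, introduces the footprint of a value, adds a benign-sharing premise to the
evaluation of $\mathsf{let}$, and comes with an appendix of eight lemmata.
The type system was later extended to nested lists with elements of different
lengths \cite{SET14}. The higher-order sized types of \cite{ADL17} are proved
sound for a semantics without a heap, with indices interpreted by monotonic
functions.

We keep from \cite{SEK09} the definitions and the induction on evaluation, and
use none of its lemmata. There are two differences. First, our invariant does
not mention the current heap, so it needs neither footprints nor the customary
transport along heap extensions. Second, at a function call the proof in
\cite{SEK09} applies the induction hypothesis to the sizes of the actual
parameters, which need not be natural numbers. We justify this step by the
identity principle for polynomials, which in \cite{SEK09} serves type checking
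and inference but not soundness.

\subsection{Content of the paper}

Section \ref{language} recalls the language. Subsections \ref{zero} and
\ref{first} define the types, with one lemma each, and subsection \ref{rules}
lists the typing rules. Soundness is stated and proved in subsection
\ref{soundness}. Section \ref{conclusion} concludes, and the appendix holds the
proof of the lemma on heaps.

\section{Language}
\label{language}

Let $c$ range over integers, $x,y,z,l$ over program variables, $f$ over function
names and $\binop$ over $+,-,\mathsf{div},\mathsf{mod}$. Expressions are given by
\[
\begin{array}{rcl}
e & ::= & c \mid z \mid x\binop y \mid \nil \mid \cons{z}{l}
          \mid f(z_1,\ldots,z_r)\\
  & \mid & \lete{z}{e_1}{e_2} \ \mid\ \ifte\\
  & \mid & \matche\\
  & \mid & \letfun \ \mid\ \letext .
\end{array}
\]
We write $\FV(e)$ for the free program variables of $e$. Variables bound by the
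same construct are distinct, and a function body has no free variables besides
its parameters. In \cite{SEK09} the bound expression of a $\mathsf{let}$ is
further restricted, which we do not need.

\section{Type System}

\subsection{Zero-order types and their semantics}
\label{zero}

A \emph{size expression} $p$ is a polynomial over $\Q$ in size variables
$n,m,\ldots$, and types are
\[
\tau ::= \Int \mid \alpha \mid \List{p}{\tau}.
\]
A \emph{ground} type $\sigma$ has no variables, so its annotations are rational
numbers. An \emph{assignment} $\rho$ sends each size variable to a rational
number and each type variable to a ground type. It turns $p$ into a number
$\rho p$ and $\tau$ into a ground type $\rho\tau$. We call $\rho$ \emph{natural}
if it sends all size variables into $\N$. Thus a natural assignment combines a
size valuation and a type instantiation of \cite{SEK09}.\footnote{In
\cite{SEK09} sizes are described as natural numbers, but the range of a
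valuation is displayed as $\mathcal{Z}$. If valuations and entailments are taken
over the integers, read ``integer assignment'' for ``natural assignment'' in
the definition of entailment, in (\ref{conv}) and in subsection
\ref{soundness}. The proof stays the same.}

Let $D$ be a conjunction of equations between size expressions. The entailment
$D\vdash p=q$ means that $\rho p=\rho q$ for every natural $\rho$ satisfying $D$.
For types, $D\vdash\Int=\Int$ and $D\vdash\alpha=\alpha$ always hold. The only
other case is $D\vdash\List{p}{\tau}=\List{p'}{\tau'}$. It holds when the two
types agree up to annotations, $D\vdash p=p'$, and either $D\vdash p=0$ or
$D\vdash\tau=\tau'$.

A \emph{value} $v$ is an integer, a location $\ell$ or $\nul$. A \emph{heap} $h$
is a finite partial map from locations to cells, whose fields $h.\ell.\hd$ and
$h.\ell.\tl$ hold values. We write $g\subseteq h$ if $h$ extends $g$, and
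$h-\ell$ for $h$ without the cell $\ell$. A \emph{datum} $w$ is an integer or a
finite list of data, and $w::w'$ is the list with head $w$ and tail $w'$.
The model relation of \cite{SEK09} is defined inductively by
\[
c\models^h_{\Int}c,\qquad
\nul\models^h_{\List{0}{\sigma}}[\,],\qquad
\frac{k\in\N\setminus\{0\}\quad\ \ell\in\dom(h)\quad\
      h.\ell.\hd\models^{h-\ell}_{\sigma}w\quad\
      h.\ell.\tl\models^{h-\ell}_{\List{k-1}{\sigma}}w'}
     {\ell\models^h_{\List{k}{\sigma}}w::w'},
\]
and $\Valid(v,\sigma,h)$ means that $v\models^h_\sigma w$ for some $w$.

We split this relation into a part without heaps and a part without types.
For the first part, let a ground type denote a set of data:
\[
\sem{\Int}=\Z,\qquad
\sem{\List{k}{\sigma}}=\{\text{lists of length $k$ with all elements in }
\sem{\sigma}\}.
\]
The second set is empty if $k\notin\N$. We have
\begin{equation}\label{conv}
\sem{\rho\tau}=\sem{\rho\tau'}\qquad
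\text{if $D\vdash\tau=\tau'$ and $\rho$ is natural and satisfies $D$.}
\end{equation}
Indeed, for list types the two lengths agree. Either they are $0$ and both sets
are $\{[\,]\}$, or the sets of elements agree by induction on $\tau$.

For the second part, fix a heap $H$. The \emph{reading} of values in $H$ is the
least partial function with
\[
\rd{c}=c,\qquad \rd{\nul}=[\,],\qquad
\rd{\ell}=\rd{H.\ell.\hd}::\rd{H.\ell.\tl}.
\]
It is undefined if it meets a dangling pointer, a cycle or a tail that is not a
list. We write $v\Vdash\sigma$ if $\rd{v}$ is defined and lies in
$\sem{\sigma}$. By these definitions, $v\Vdash\Int$ exactly when $v$ is an
integer, and
\begin{align}
\nul\Vdash\List{k}{\sigma} &\iff k=0, \label{nil}\\
\ell\Vdash\List{k}{\sigma} &\iff
  H.\ell.\hd\Vdash\sigma\ \text{ and }\ H.\ell.\tl\Vdash\List{k-1}{\sigma}.
  \label{cons}
\end{align}
The next lemma, proved in the appendix, connects $\Vdash$ with validity.

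\begin{lemma}[Reading]\label{reading}
\textup{(a)} If $g\subseteq H$ and $\Valid(v,\sigma,g)$, then $v\Vdash\sigma$.
\textup{(b)} If $v\Vdash\sigma$, then $\Valid(v,\sigma,H)$.
\end{lemma}

\subsection{First-order types}
\label{first}

A \emph{first-order type} has the form
$\tau^\circ_1\times\cdots\times\tau^\circ_r\to\tau$. Every annotation in the
$\tau^\circ_i$ is a size variable, and the size variables of $\tau$ are among
these.

A function body is checked for natural values of its size variables, but a call
can supply other values. For instance, $\nil$ has the type
$\List{0}{\List{-1}{\Int}}$, which matches $\List{n}{\List{m}{\Int}}$ with
$m=-1$. The following lemma covers such calls.

\begin{lemma}[Hidden sizes]\label{hidden}
Fix a heap $H$, a first-order type
$\tau^\circ_1\times\cdots\times\tau^\circ_r\to\tau$ and values
$v_1,\ldots,v_r,v$. If the implication
\begin{equation}\label{impl}
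v_1\Vdash\rho\tau^\circ_1,\ \ldots,\ v_r\Vdash\rho\tau^\circ_r
\quad\Longrightarrow\quad v\Vdash\rho\tau
\end{equation}
holds for all natural assignments $\rho$, then it holds for all assignments.
\end{lemma}

\begin{proof}
Keep the images of the type variables fixed and let only the sizes vary.
A datum lies in $\sem{\rho\List{p}{\tau'}}$ if and only if it is a list, its
length is $\rho p$, and its elements lie in $\sem{\rho\tau'}$. Unfolding this
along the types turns each side of (\ref{impl}) into a fixed finite conjunction.
It consists of conditions independent of the sizes (such as ``$\rd{v}$ is
defined'') and of equations $\rho p=k$, where $p$ is an annotation and $k\in\N$.

Let $\rho$ satisfy the left side, and let $X$ be the set of size variables that
it sends outside $\N$. On the left every $p$ is a variable, so no member of $X$
occurs in an equation there. Hence, whatever natural values we give to $X$
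instead, the left side stays true, and by assumption the right side holds.
So the size-independent conditions on the right hold. Moreover, for each
equation on the right, $p-k$ vanishes at all natural points as a polynomial
in $X$, the other variables keeping their values under $\rho$. Such a polynomial
is zero, so $\rho p=k$.
\end{proof}

\subsection{Typing rules}
\label{rules}

A context $\Gamma$ maps program variables to types. A signature $\Sigma$ maps
function names to first-order types. It is the same throughout a derivation, so
we leave it out of the judgement $D;\Gamma\vdash e:\tau$. In the last two rules
$\Sigma(f)=\tau^\circ_1\times\cdots\times\tau^\circ_r\to\tau_f$.
{\small\allowdisplaybreaks
\begin{gather*}
\rul{IConst}{}{D;\Gamma\vdash c:\Int}\qquad
\rul{IBinop}{\Gamma(x)=\Gamma(y)=\Int}{D;\Gamma\vdash x\binop y:\Int}\qquad
\rul{Var}{D\vdash\Gamma(z)=\tau}{D;\Gamma\vdash z:\tau}\\[1.5ex]
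\rul{Nil}{D\vdash p=0}{D;\Gamma\vdash\nil:\List{p}{\tau'}}\qquad
\rul{Cons}{\Gamma(z)=\tau'\quad\Gamma(l)=\List{p'}{\tau'}\quad D\vdash p=p'+1}
  {D;\Gamma\vdash\cons{z}{l}:\List{p}{\tau'}}\\[1.5ex]
\rul{If}{\Gamma(x)=\Int\quad D;\Gamma\vdash e_1:\tau\quad D;\Gamma\vdash e_2:\tau}
  {D;\Gamma\vdash\ifte:\tau}\\[1.5ex]
\rul{Let}{z\notin\dom(\Gamma)\quad D;\Gamma\vdash e_1:\tau'\quad
  D;\Gamma,z{:}\tau'\vdash e_2:\tau}
  {D;\Gamma\vdash\lete{z}{e_1}{e_2}:\tau}\\[1.5ex]
\rul{Match}{\begin{array}{c}
  \Gamma(l)=\List{p}{\tau'}\qquad z,l'\notin\dom(\Gamma)\\
  D\wedge p=0;\Gamma\vdash e_1:\tau\qquad
  D;\Gamma,z{:}\tau',l'{:}\List{p-1}{\tau'}\vdash e_2:\tau\end{array}}
  {D;\Gamma\vdash\matche:\tau}\\[1.5ex]
\rul{LetExtern}{f\in\dom(\Sigma)\quad D;\Gamma\vdash e:\tau}
  {D;\Gamma\vdash\letext:\tau}\\[1.5ex]
\rul{LetFun}{\True;z_1{:}\tau^\circ_1,\ldots,z_r{:}\tau^\circ_r\vdash e_1:\tau_f
  \quad D;\Gamma\vdash e_2:\tau}
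  {D;\Gamma\vdash\letfun:\tau}\\[1.5ex]
\rul{FunApp}{D\vdash\Gamma(z_i)=\theta\tau^\circ_i\ \ (1\le i\le r)\qquad
  D\vdash\tau=\theta\tau_f}
  {D;\Gamma\vdash f(z_1,\ldots,z_r):\tau}
\end{gather*}}%
Here $\theta$ is any substitution of size expressions for size variables and of
types for type variables. In \cite{SEK09} it is computed by matching the formal
parameter types against the actual ones, and $D$ has to entail that expressions
matched with the same size variable are equal. A repeated type variable has to
be matched consistently too, as the proof there assumes. This yields the
premises of \textsc{FunApp} above, so every derivation of \cite{SEK09} is
covered.

\subsection{Soundness of the type system}
\label{soundness}

A \emph{store} $s$ maps program variables to values, and a \emph{table} $\C$ maps
function names to parameter lists and bodies. The judgement
$\ev{s;h;\C}{e}{v}{h'}$ says that $e$, started in the heap $h$, returns $v$ and
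leaves the heap $h'$.
{\small\allowdisplaybreaks
\begin{gather*}
\rul{OSIConst}{}{\ev{s;h;\C}{c}{c}{h}}\qquad
\rul{OSIBinop}{}{\ev{s;h;\C}{x\binop y}{s(x)\binop s(y)}{h}}\\[1.5ex]
\rul{OSVar}{}{\ev{s;h;\C}{z}{s(z)}{h}}\qquad
\rul{OSNil}{}{\ev{s;h;\C}{\nil}{\nul}{h}}\\[1.5ex]
\rul{OSCons}{\ell\notin\dom(h)}
  {\ev{s;h;\C}{\cons{z}{l}}{\ell}{h[\ell.\hd:=s(z),\ \ell.\tl:=s(l)]}}\\[1.5ex]
\rul{OSIf}{\ev{s;h;\C}{e_i}{v}{h'}\qquad
  \text{$i=1$ if $s(x)\ne0$, and $i=2$ otherwise}}
  {\ev{s;h;\C}{\ifte}{v}{h'}}\\[1.5ex]
\rul{OSLet}{\ev{s;h;\C}{e_1}{v_1}{h_1}\qquad\ev{s[z:=v_1];h_1;\C}{e_2}{v}{h'}}
  {\ev{s;h;\C}{\lete{z}{e_1}{e_2}}{v}{h'}}\\[1.5ex]
\rul{OSMatch-Nil}{s(l)=\nul\qquad\ev{s;h;\C}{e_1}{v}{h'}}
  {\ev{s;h;\C}{\matche}{v}{h'}}\\[1.5ex]
\rul{OSMatch-Cons}{s(l)=\ell\qquad
  \ev{s[z:=h.\ell.\hd,\ l':=h.\ell.\tl];h;\C}{e_2}{v}{h'}}
  {\ev{s;h;\C}{\matche}{v}{h'}}\\[1.5ex]
\rul{OSLetFun}{\ev{s;h;\C[f:=(z_1,\ldots,z_r;e_1)]}{e_2}{v}{h'}}
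  {\ev{s;h;\C}{\letfun}{v}{h'}}\\[1.5ex]
\rul{OSFunApp}{\begin{array}{c}
  \C(f)=(z'_1,\ldots,z'_r;e_f)\qquad\FV(e_f)\subseteq\{z'_1,\ldots,z'_r\}\\
  \ev{[z'_1:=s(z_1),\ldots,z'_r:=s(z_r)];h;\C}{e_f}{v}{h'}\end{array}}
  {\ev{s;h;\C}{f(z_1,\ldots,z_r)}{v}{h'}}
\end{gather*}}%
As in \cite{SEK09}, there is no rule for $\mathsf{letextern}$. We omit the table
of external implementations, which no rule consults and which is empty in the
theorem.

\begin{thm}[Soundness]\label{main}
Suppose that $\ev{s;h;[\,]}{e}{v}{h'}$ and $\True;\Gamma\vdash e:\tau$. For every
natural assignment $\rho$, if $\Valid(s(z),\rho\Gamma(z),h)$ holds for all
$z\in\FV(e)$, then $\Valid(v,\rho\tau,h')$ holds.
\end{thm}

This is the theorem of \cite{SEK09} without its hypothesis that all called
functions are defined by $\mathsf{letfun}$. We derive it from a statement about
one fixed heap. Call a table \emph{checked} if each of its entries
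$f\mapsto(z_1,\ldots,z_r;e_f)$ satisfies the first premise of \textsc{LetFun},
that is,
$\True;z_1{:}\tau^\circ_1,\ldots,z_r{:}\tau^\circ_r\vdash e_f:\tau_f$ where
$\Sigma(f)=\tau^\circ_1\times\cdots\times\tau^\circ_r\to\tau_f$.

\begin{lemma}[Soundness in a fixed heap]\label{fixed}
Let $\ev{s;h;\C}{e}{v}{h'}$ have a derivation all of whose heaps are contained
in $H$. Let $\C$ be checked, let $D;\Gamma\vdash e:\tau$, and let $\rho$ be a
natural assignment satisfying $D$. If $s(z)\Vdash\rho\Gamma(z)$ for all
$z\in\FV(e)$, then $v\Vdash\rho\tau$.
\end{lemma}

\begin{proof}
We use induction on the evaluation, for all $D,\Gamma,\tau$ and $\rho$ at once.
Each construct has one typing rule, whose premises are therefore available, and
we use the notation of that rule. A free variable of an evaluated subexpression
is free in $e$ or has just been bound. So the assumption on the store needs
checking only for new bindings.
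\begin{description}
\item[OSIConst, OSIBinop.] The result is an integer and $\tau=\Int$.

\item[OSVar.] We have $s(z)\Vdash\rho\Gamma(z)$, and
$\sem{\rho\Gamma(z)}=\sem{\rho\tau}$ by (\ref{conv}).

\item[OSNil.] We have $\rho p=0$, so (\ref{nil}) applies.

\item[OSCons.] Since $h'\subseteq H$, the fields of $\ell$ in $H$ are $s(z)$ and
$s(l)$. We have $s(z)\Vdash\rho\tau'$, $s(l)\Vdash\rho\List{p'}{\tau'}$ and
$\rho p'=\rho p-1$. By (\ref{cons}), $\ell\Vdash\rho\List{p}{\tau'}$.

\item[OSIf, OSLetFun.] Apply the induction hypothesis to the premise. In the
second case the new table is checked, by \textsc{LetFun}.

\item[OSLet.] The induction hypothesis for $e_1$ gives $v_1\Vdash\rho\tau'$.
This is what the new binding requires, so the hypothesis applies to $e_2$.

\item[OSMatch-Nil.] From $\nul\Vdash\rho\List{p}{\tau'}$ and (\ref{nil}) we get
$\rho p=0$. So $\rho$ satisfies $D\wedge p=0$, and the hypothesis applies to
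$e_1$.

\item[OSMatch-Cons.] Since $h\subseteq H$, the cell $\ell$ has the same fields in
both heaps. From $\ell\Vdash\rho\List{p}{\tau'}$ and (\ref{cons}) we get
$h.\ell.\hd\Vdash\rho\tau'$ and $h.\ell.\tl\Vdash\rho\List{p-1}{\tau'}$. So the
hypothesis applies to $e_2$.

\item[OSFunApp.] Since $\C$ is checked, the induction hypothesis for $e_f$ says
that
\[
s(z_1)\Vdash\rho'\tau^\circ_1,\ \ldots,\ s(z_r)\Vdash\rho'\tau^\circ_r
\quad\Longrightarrow\quad v\Vdash\rho'\tau_f
\]
for every natural $\rho'$. By Lemma \ref{hidden} this holds for every assignment,
in particular for $\rho'=\rho\circ\theta$. For this choice, (\ref{conv}) and the
premises of \textsc{FunApp} give $\sem{\rho'\tau^\circ_i}=\sem{\rho\Gamma(z_i)}$
and $\sem{\rho'\tau_f}=\sem{\rho\tau}$. So the left side is our assumption and
the right side is our goal.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
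Take $H=h'$. The rules pass the heap on from one step to the next, and only
\textsc{OSCons} changes it, by adding a fresh cell. Hence every heap of the
derivation is contained in $H$. Lemma \ref{reading}(a) gives
$s(z)\Vdash\rho\Gamma(z)$ for all $z\in\FV(e)$. The empty table is checked, so
Lemma \ref{fixed} gives $v\Vdash\rho\tau$. Lemma \ref{reading}(b) gives
$\Valid(v,\rho\tau,h')$.
\end{proof}

The appeal to polynomials in Lemma \ref{hidden} is forced by the theorem itself.
Let $\Sigma(f)=\List{n}{\List{m}{\Int}}\to\List{q(m)}{\Int}$, where $q$ vanishes
on $\N$, and consider
\[
\mathsf{letfun}\ f(l)=\nil\ \mathsf{in}\ \lete{l'}{\nil}{f(l')}.
\]
With $l':\List{0}{\List{-1}{\Int}}$ this expression has the type
$\List{q(-1)}{\Int}$, and it returns $\nul$. So soundness implies $q(-1)=0$.
It would fail if $q(m)=|m|-m$ were allowed as a size expression.

\section{Conclusion and Further Work}
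\label{conclusion}

Once a run is read in its final heap, soundness of the size-aware type system
takes a few lines for each evaluation rule. Apart from the definitions, the proof
uses that a finite datum does not contain itself and that a polynomial vanishing
at all natural points is zero. The results of \cite{SEK09} on decidability and
type inference are separate, and we have not revisited them.

\subsection{Further work}

We expect the argument to carry over to other immutable data types. It does not
apply as it stands to destructive matching or assignment, where the final heap
no longer records the whole run. For such languages a condition like benign
sharing remains the natural tool.

\section*{Appendix: proof of the reading lemma}

\begin{proof}[Proof of Lemma \ref{reading}]
(a) We use induction on the derivation of $v\models^g_\sigma w$. The first two
clauses are immediate. In the third, the cell $\ell$ has the same fields in $g$
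and $H$, and $g-\ell\subseteq H$. So the induction hypothesis and (\ref{cons})
give the claim.

(b) Measure data by $|c|=|[\,]|=0$ and $|w::w'|=|w|+|w'|+1$. Let
$\rd{v}=w\in\sem{\sigma}$. We show by induction on $|w|$ that
$v\models^g_\sigma w$ for every $g\subseteq H$ that contains all cells whose
reading is defined and has measure at most $|w|$. The choice $g=H$ then
gives~(b).

If $v$ is an integer or $\nul$, one of the first two clauses applies. Otherwise
$v$ is a location $\ell\in\dom(g)$ and $\sigma=\List{k}{\sigma'}$ with
$k\in\N\setminus\{0\}$. Moreover $w=w_1::w_2$, where $w_1\in\sem{\sigma'}$ and
$w_2\in\sem{\List{k-1}{\sigma'}}$ are the readings of the two fields of $\ell$.
Since $\ell$ itself reads as $w$, the heap $g-\ell$ still contains all cells whose
reading has smaller measure. So the induction hypothesis applies to both fields
in $g-\ell$, and the third clause gives $\ell\models^g_\sigma w$.
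\end{proof}

\end{document}
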